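\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Curved analogues of all M\"obius-invariant operators]{Curved analogues of all M\"obius-invariant operators and quantizations for Gevrey metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\begin{abstract}
A natural and conformally invariant quantization turns symbols into differential operators by a local rule that uses only the conformal class of a metric. Such rules are known to exist outside some critical situations. In general, the passage from the sphere to curved manifolds is obstructed: by theorems of Graham and of Gover and Hirachi, in even dimension $m$ the operator $\Delta^k$, $k>m/2$, has no conformally invariant curved analogue that is polynomial in the curvature.

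We show that in Riemannian signature every M\"obius-invariant linear or multilinear differential operator has a natural and conformally invariant extension, with smooth coefficients, to all Gevrey metrics, and in particular to all real-analytic ones. The extension depends continuously, but not polynomially, on the metric. It follows that, for arbitrary bundles and weights, a natural and conformally invariant quantization exists on this class if and only if an equivariant quantization exists on the sphere. It also follows that conformally invariant powers of the Laplacian exist on this class in all orders and dimensions.

For arbitrary smooth metrics we obtain extensions with continuous coefficients. Both extension theorems hold for all regular parabolic geometries of real rank one.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a manifold of dimension $m$, and take two bundles of tensor fields over $M$. A differential operator between them has a principal symbol, which is again a tensor field, while its terms of lower order have no intrinsic meaning. A quantization is a linear rule that supplies these terms for every symbol. No such rule commutes with all diffeomorphisms, and one asks how little geometric structure is enough to produce one.

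The question was first studied on flat models. Lecomte and Ovsienko \cite{LO} constructed a quantization of densities that commutes with the projective group. Duval, Lecomte and Ovsienko \cite{DLO} did the same for the conformal group, away from a set of critical weights.

Lecomte \cite{Lec} then conjectured that these maps extend naturally to curved projective and conformal manifolds. Bordemann \cite{Bor} proved this for projective structures and densities. For conformal structures and arbitrary tensors, it was proved outside critical situations by Mathonet and Radoux \cite{MR}, using Cartan connections, and by \v Cap and \v Silhan \cite{CSil}, using tractors. \v Silhan \cite{Sil} gave explicit formulae for densities, with a smaller set of excluded weights.

At the critical weights, the flat problem for densities was settled by Michel \cite{Mi}. An equivariant quantization survives at certain resonant weights, which are tied to invariant operators on densities such as the powers of the Laplacian. To our knowledge, no general existence theorem is available for curved manifolds in these situations.

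There is a reason for this. Graham, Jenne, Mason and Sparling \cite{GJMS} constructed conformally invariant operators with principal part $\Delta^k$, except when $m$ is even and $k>m/2$. Graham \cite{Gr} for $(m,k)=(4,3)$, and Gover and Hirachi \cite{GH} in general, proved that the missing operators do not exist. Eastwood and Slov\'ak \cite{ES} showed that all invariant operators between irreducible bundles on the sphere have curved analogues, with the possible exception of the longest ones in even dimension.

In these non-existence theorems, a natural operator is by definition polynomial in the metric, its inverse, the curvature and its covariant derivatives. In the quantization problem, as set in \cite{MR}, naturality only means compatibility with local diffeomorphisms. Operators that are natural in this sense are known to be polynomial if they are homogeneous, are defined for all smooth metrics, and depend smoothly on parameters \cite{Ep,KMS}.

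In this paper we show that, in Riemannian signature, the obstruction disappears on the class of Gevrey metrics. This class contains the real-analytic metrics, it allows cut-off constructions, and it is dense among smooth metrics. We prove that \emph{every M\"obius-invariant multilinear differential operator has a natural and conformally invariant extension to all Gevrey metrics, with smooth coefficients that depend continuously on the metric} (Theorem \ref{main}). In particular $\Delta^k$ has a formally self-adjoint curved analogue for all $k$ and $m$ (Corollary \ref{lap}). On this class, Lecomte's problem has the simplest possible answer: \emph{a natural and conformally invariant quantization exists if and only if an equivariant one exists on the sphere} (Theorem \ref{quant}). For arbitrary smooth metrics we obtain extensions with continuous coefficients (Theorem \ref{smooth}). The two extension theorems hold for all regular parabolic geometries of real rank one, for instance strictly pseudoconvex CR structures.

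The starting point is classical. Where the Weyl tensor $W$ does not vanish, the metric $|W|_g\,g$ depends only on the conformal class, so that any Riemannian construction can be made conformally invariant; see \cite{GHV} for a recent construction of a similar kind. But the resulting operators are in general singular at the zeros of $W$, and they have no limit when the metric becomes flat. We replace $|W|_g^{1/2}$ by a scale $\mu$ built from the whole infinite jet of the curvature. It is smooth and positive wherever this jet is not zero, and all derivatives of $\log\mu$ are bounded by \emph{arbitrarily small} negative powers of the curvature (Theorem \ref{scale}). A flat invariant operator fails to be invariant only through terms that contain a factor of curvature, and this factor absorbs the singularities of $\mu$.

Several ingredients come from earlier work. The invariant differentiation and the linear action on its iterates are those of \cite{CSS,ES}, used as in \cite{MR}. Proposition \ref{key} is a quantitative version, for jets, of the principle that degenerating conformal maps force flatness, due to Ferrand \cite{Fer} and developed for Cartan geometries by Frances \cite{Fr1,Fr2}. Averaging a cut-off function over a proper action is a standard device \cite{Pal}, and so is the passage from a scale to a Weyl structure \cite{CS}.

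\section{Problem setting}
Throughout, $m\geq3$ and all metrics are Riemannian.

\subsection{Differential operators and symbols}
A conformal structure $[g]$ on $M$ associates a vector bundle $V(M)$ to each finite-dimensional representation $V$ of $CO(m)$. This covers all weighted tensor fields. Given $V_1$ and $V_2$, the symbols of degree $k$ are the sections of $S^kTM\otimes\mathrm{Hom}(V_1(M),V_2(M))$. A \emph{quantization} is a linear map $Q$ that sends each symbol $T$ of degree $k$ to a differential operator from $V_1(M)$ to $V_2(M)$, of order at most $k$ and with principal symbol $T$. By induction on the order, $Q$ is a bijection from symbols to differential operators.

\subsection{Gevrey conformal structures}
We say that $[g]$ is \emph{Gevrey} if every point lies in a chart in which some metric of the class satisfies
\begin{equation}\label{gev}
|\partial^\alpha g_{ij}|\leq C^{|\alpha|+1}(|\alpha|!)^\sigma\qquad\text{for all }\alpha,
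\end{equation}
with constants $C$ and $\sigma\geq1$ that may depend on the chart. The case $\sigma=1$ is that of real-analytic metrics. The condition is preserved by all smooth conformal local diffeomorphisms. Sections and symbols are only assumed to be smooth.

\subsection{Natural and invariant operators}
Suppose that an operator, or a quantization, is given on every conformal manifold of some class. As in \cite{MR}, we call it \emph{natural and conformally invariant} if it commutes with the pull-back by every conformal local diffeomorphism between members of the class. This includes restriction to open subsets, so the rule is local. On the round sphere, it commutes with the M\"obius group.

\section{The group and its algebra}
The M\"obius group is $G=O(m+1,1)/\{\pm I\}$, and $S^m=G/H$ with $H\cong CO(m)\ltimes\R^{m*}$. We shall only use that $G$ has real rank one, so we fix notation in this generality.

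Let $\g$ be a real simple Lie algebra of real rank one, with Killing form $B$ and restricted root decomposition $\g=\g_{-2}\oplus\dots\oplus\g_2$. In the conformal case $\g_{\pm2}=0$. Let $\euler\in\g_0$ be the element that acts by $i$ on $\g_i$. We set $\g_\pm=\g_{\pm1}\oplus\g_{\pm2}$ and $\h=\g_0\oplus\g_+$. We take a group $G$ with algebra $\g$ and a closed subgroup with algebra $\h$ of the form
\[H=G_0\ltimes G_+,\qquad G_0=K_0\times\{\delta_t:t>0\},\qquad \delta_t=\exp(-(\log t)\euler),\]
where $K_0$ is compact and $G_+=\exp\g_+$. Then $\g_0=\mathfrak k_0\oplus\R\euler$, and this sum is orthogonal for $B$. We fix a $K_0$-invariant inner product on $\g$ for which the $\g_i$ are orthogonal.

For $n=\exp(Z_1+Z_2)\in G_+$, with $Z_i\in\g_i$, put $|n|=\max(|Z_1|,|Z_2|^{1/2})$. There holds
\begin{equation}\label{adE}
|n^{-1}|=|n|,\qquad|\delta_t^{-1}n\delta_t|=t|n|,\qquad\Ad(n)\euler=\euler-Z_1-2Z_2.
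\end{equation}
The Haar measure $dn$ is the Lebesgue measure in the coordinates $(Z_1,Z_2)$. The ball $|n|\leq R$ has measure $CR^\varrho$, where $\varrho=\dim\g_1+2\dim\g_2$. Degrees of polynomials on $G_+$ are counted by giving $Z_i$ the degree $i$.

\begin{lem}\label{sl2}
For every non-zero $Z\in\g_i$, $i>0$, there is $X\in\g_{-i}$ such that $[Z,X]=\euler$.
\end{lem}
\begin{proof}
Let $\theta$ be a Cartan involution with $\theta\euler=-\euler$. The element $[Z,\theta Z]$ lies in $\g_0$ and changes sign under $\theta$. As the real rank is one, it is a multiple of $\euler$. It is not zero, since $B(\euler,[Z,\theta Z])=iB(Z,\theta Z)\neq0$.
\end{proof}

\section{Cartan connections and jets of the curvature}
\subsection{Cartan connections}
Let $P\to M$ be a principal $H$-bundle with a Cartan connection $\omega$. We write $R_h$ for the right action, and $L_Y$ for the derivative along $\omega^{-1}(Y)$, $Y\in\g$. The curvature is an $H$-equivariant function $\kappa:P\to\Lambda^2(\g/\h)^*\otimes\g$, and we have
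\begin{gather}
[L_Y,L_{Y'}]=L_{[Y,Y']}-L_{\kappa(Y,Y')},\label{comm}\\
L_Y(f\circ R_h)=(L_{\Ad(h^{-1})Y}f)\circ R_h.\label{right}
\end{gather}
The last term of (\ref{comm}) vanishes if $Y\in\h$. A representation $V$ of $G_0$ is extended trivially to $G_+$, and the sections of $V(M)$ are the $H$-equivariant functions $P\to V$.

We always assume that $(P,\omega)$ is \emph{regular}. This means that $\kappa=\sum_{e\geq1}\kappa_e$, where $\kappa_e$ takes its values in the eigenspace $\K_e$ of $\euler$ for the eigenvalue $e$. We refer to such a pair simply as a \emph{geometry}.

Every conformal structure has a normal Cartan connection, which is regular, and the local isomorphisms of these connections are exactly the conformal local diffeomorphisms \cite[Section 1.6]{CS}. In this case $\kappa_2$ and $\kappa_3$ give the Weyl and Cotton tensors. Strictly pseudoconvex partially integrable CR structures and definite quaternionic contact structures also correspond to geometries in our sense \cite[Chapter 4]{CS}.

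\subsection{Jets of the curvature}
Fix an orthonormal basis of $\g_-$ made of homogeneous vectors. A \emph{word} is a finite sequence $I=(X_1,\dots,X_j)$ of basis vectors. If $X_a\in\g_{-i_a}$, its weight is $|I|=\sum i_a$, and we put $L_I=L_{X_1}\cdots L_{X_j}$.

\begin{defi}
For $d\geq1$, we denote by $v_d$ the family of functions
\[v_d=(L_I\kappa_e)_{|I|+e=d}.\]
It takes its values in a Euclidean space $\E_d$ of dimension at most $C^d$. We write $v=(v_1,v_2,\dots)$, and $v_d=0$ for $d\leq0$.
\end{defi}
By (\ref{right}), the function $|v_d|$ is $K_0$-invariant and $v_d(u\delta_t)=t^dv_d(u)$. As $L_Iv_d$ is a subfamily of $v_{d+|I|}$, we have $|L_Iv_d|\leq|v_{d+|I|}|$.

\begin{lem}\label{pi}
For $Y\in\g_i$ there are linear maps $\pi(Y):\E_{d-i}\to\E_d$, independent of the geometry, such that $L_Yv_d=-\pi(Y)v_{d-i}$. Their norms are at most $Cd^3|Y|$.
\end{lem}
\begin{proof}
For $i<0$ this follows from the definition, with norm at most $|Y|$. Let $i\geq0$. The family $v_d$ consists of $\kappa_d$ and of the families $L_Xv_{d-|X|}$, where $X$ runs over the basis of $\g_-$. We have $L_Y\kappa=-Y\cdot\kappa$ and
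\[L_YL_Xv_{d-|X|}=L_XL_Yv_{d-|X|}+L_{[Y,X]}v_{d-|X|}.\]
This defines $\pi(Y)$ by induction on $i$ and $d$. The first term on the right is block diagonal with respect to $X$. So if $c_i(d)$ is the largest norm for $|Y|\leq1$ in degrees at most $d$, then $c_i(d)\leq c_i(d-1)+C(1+\sum_{0\leq j<i}c_j(d))$. Hence $c_i(d)\leq Cd^{i+1}$.
\end{proof}

Let $J_d\subset\E_d$ be the linear span of the values of $v_d$, taken over all geometries, and let $J=\prod_{d\geq1}J_d$. For $w\in J$ we put $\|w\|_l=\sum_{d\leq l}|w_d|$. The derivatives of a function with values in $J_d$ have values in $J_d$, so each $\pi(Y)$ acts on $J$. Applying (\ref{comm}) to $v$, we find that on $J$
\begin{equation}\label{rep}
[\pi(Y),\pi(Y')]=\pi([Y,Y'])\quad(Y\in\h,\ Y'\in\g),\qquad\pi(\euler)|_{J_d}=d.
\end{equation}
The group $G_+$ acts on $J$ by $(\exp Z)w=e^{\pi(Z)}w$, and $v(un)=n^{-1}v(u)$.

A point $u$ is \emph{flat} if $v(u)=0$. By Lemma \ref{pi}, this means that $\kappa$ vanishes to infinite order at $u$, and then so does every $v_d$. Flatness depends only on the fibre of $u$. We denote by $P^\times$ the open set of points that are not flat.

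\subsection{Geometries of Gevrey type}
\begin{defi}
For $s\geq1$, let $\B_s$ be the set of $w\in J$ such that $|w_d|\leq(d+1)^{sd}$ for all $d$. A geometry is \emph{of Gevrey type} if $v$ maps each compact subset of $P$ into some $\B_s$.
\end{defi}

\begin{prop}\label{gevtype}
The normal Cartan connection of a Gevrey conformal structure is of Gevrey type.
\end{prop}
\begin{proof}
Take a chart $U$ and a metric satisfying (\ref{gev}). The Gram--Schmidt frame and the Levi-Civita connection give a trivialization $U\times H$ of $P$. Along $U\times\{1\}$, the components of $\omega$ are the coframe, the connection form and the Schouten tensor. Gevrey functions of order $\sigma$ form an algebra that is stable under differentiation and under composition with analytic maps. So $\kappa$ and the coefficients of the fields $L_X$ are Gevrey on $U\times H$.

If $I$ has $j$ letters, Leibniz' rule expands $L_I\kappa$ into at most $(\dim\g)^jj!$ products of $j+1$ factors, which carry $j$ derivatives in all. On a compact set, each product is bounded by $C^{2j+1}(j!)^\sigma$. As $j\leq d$ and $\dim\E_d\leq C^d$, the required bound on $v_d$ follows.
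\end{proof}

\begin{lem}\label{growth}
For every $s$ there is $s'$ such that $|(nw)_d|\leq(1+|n|)^d(d+1)^{s'd}$ for all $w\in\B_s$, $n\in G_+$ and $d\geq1$.
\end{lem}
\begin{proof}
The component $(nw)_d$ is a sum of at most $2^d$ terms $\frac1{j!}\pi(Z_{i_1})\cdots\pi(Z_{i_j})w_e$ with $e+i_1+\dots+i_j=d$. Use Lemma \ref{pi} and $|Z_i|\leq|n|^i$.
\end{proof}

\section{The action of $G_+$ on the jets}
We now show that if a bounded jet is moved by a large element of $G_+$ and remains bounded, then its first components are very small.

\begin{lem}\label{inj}
If $Z\in\g_i$ is not zero and $i>0$, then $\pi(Z):J_d\to J_{d+i}$ is injective.
\end{lem}
\begin{proof}
Suppose that $\pi(Z)w=0$ with $0\neq w\in J_d$, and take $X$ as in Lemma \ref{sl2}. Let $r\geq1$ be the least integer such that $\pi(X)^rw=0$. By (\ref{rep}),
\[0=\pi(Z)\pi(X)^rw=\Big(\sum_{j=0}^{r-1}(d-ji)\Big)\pi(X)^{r-1}w.\]
The non-zero vector $\pi(X)^{r-1}w$ has degree $d-(r-1)i$, and all degrees in $J$ are positive. So every term of the sum is positive, which is a contradiction.
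\end{proof}

\begin{prop}\label{key}
For all integers $l,N\geq1$ there is a constant $C$ such that, with $k=3(l+N)$,
\[(1+|n|)^N\|w\|_l\leq C(\|w\|_k+\|nw\|_k)\qquad\text{for all }w\in J,\ n\in G_+.\]
\end{prop}
\begin{proof}
Put $p=l+N$, and assume first that $|n|=1$. We claim that the linear map
\[J_1\oplus\dots\oplus J_p\to J_{p+1}\oplus\dots\oplus J_{3p}:w\mapsto\big((nw)_{p+1},\dots,(nw)_{3p}\big)\]
is injective. Let $w$ be in its kernel, and let $q(x)=\prod_{d=1}^p(x-d)$. Then $q(\pi(\euler))nw$ has no component of degree at most $3p$. The same is true of
\[n^{-1}q(\pi(\euler))nw=q\big(\pi(\euler+Z_1+2Z_2)\big)w,\]
where we used (\ref{adE}) and (\ref{rep}). The right-hand side has no component of degree greater than $3p$, so it vanishes. Suppose that $w\neq0$. Let $w_e$ be its highest non-zero component, and let $i$ be the largest index with $Z_i\neq0$. The component of degree $e+ip$ of the right-hand side is $\pi(iZ_i)^pw_e$, which is not zero by Lemma \ref{inj}. This proves the claim.

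The set $|n|=1$ is compact, so these injections are uniformly bounded below. Applying them to the first $p$ components of an arbitrary $w\in J$, we get
\[\|w\|_p\leq C\sum_{p<e\leq3p}\big(|w_e|+|(nw)_e|\big)\qquad(|n|=1).\]
Now let $|n|=\rho\geq1$. We apply this inequality to the sequence $(\rho^{-e}w_e)$ and to $\exp(\rho^{-1}Z_1+\rho^{-2}Z_2)$, which maps this sequence to $(\rho^{-e}(nw)_e)$. For $d\leq l$ we obtain
\[\rho^{-d}|w_d|\leq C\rho^{-p-1}(\|w\|_{3p}+\|nw\|_{3p}).\]
Since $p+1-d>N$, the result follows. For $|n|\leq1$ there is nothing to prove.
\end{proof}

\section{The canonical scale}
In this section $(P,\omega)$ is of Gevrey type. We fix a smooth function $\chi:\R\to[0,1]$ that is equal to $1$ on $(-\infty,1]$, positive on $(-\infty,2)$, zero on $[2,\infty)$, and equal to $\exp(-1/(2-x))$ just to the left of $2$. We put $\chi(+\infty)=0$. For all $j\geq0$ and $0<\eta<1$ there is $C$ such that
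\begin{equation}\label{chi}
|\chi^{(j)}|\leq C\chi^{1-\eta}.
\end{equation}

\begin{defi}
Let $A_d=\exp(d\log^2d)$. For $u\in P$ we set
\begin{gather*}
F(u)=\sum_{d\geq1}\frac{|v_d(u)|^2}{A_d^2},\qquad\Phi(u)=\int_{G_+}\chi(F(un))\,dn,\\
\mu(u)=\int_0^\infty\chi(\Phi(u\delta_t))\,\frac{dt}{t^2}.
\end{gather*}
\end{defi}
By Lemma \ref{pi}, the first series converges with all its derivatives, uniformly on compact sets. So $F$ is smooth. It is invariant under $K_0$, while $\Phi$ and $\mu$ are invariant under $K_0$ and $G_+$. Moreover $\mu(u\delta_t)=t\mu(u)$. At flat points $\Phi=+\infty$ and $\mu=0$.

In the estimates below, $u$ is a point with $v(u)\in\B_s$, and $0<\eta<1$. The constants may depend on $s$, on $\eta$ and on the indices and words that appear. They never depend on $u$, $n$, $t$ or the geometry.

\subsection{The derivatives of $F$}
The sequence $A_d$ dominates every Gevrey sequence, and yet the ratio $A_{d+1}/A_d$ is only $(A_d^{1/d})^{1+o(1)}$. This gives the exponent in the next lemma.

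\begin{lem}\label{dF}
Let $n\in G_+$, $t>0$ and $\lambda=1+t(1+|n|)$. For every word $I$ and every integer $a\geq0$,
\[|L_IL_\euler^aF(un\delta_t)|\leq C\lambda^{|I|+\eta}\big(1+F(un\delta_t)\big).\]
\end{lem}
\begin{proof}
All functions are evaluated at $un\delta_t$, where $|v_d|\leq\lambda^d(d+1)^{s'd}$ by Lemma \ref{growth}. Let $r=|I|$. Since $L_\euler v_d=-dv_d$, Leibniz' rule gives
\[|L_IL_\euler^aF|\leq C\sum_{i+j=r}\sum_{d\geq1}d^a\,\frac{|v_{d+i}|\,|v_{d+j}|}{A_d^2}.\]
Choose $\zeta>0$ such that $r(1+\zeta)^2+\zeta(1+\zeta)\leq r+\eta$.

If $\log^2d>(1+\zeta)\log\lambda$, then for $i\leq r$
\[\log\frac{|v_{d+i}|}{A_d}\leq\frac{(d+r)\log^2d}{1+\zeta}+s'(d+r)\log(d+r+1)-d\log^2d\leq C-d.\]
These values of $d$ contribute at most a constant.

If $\log^2d\leq(1+\zeta)\log\lambda$, the mean value theorem gives
\[\log\frac{A_{d+i}}{A_d}\leq i\big(\log^2(d+r)+2\log(d+r)\big)\leq C+i(1+\zeta)^2\log\lambda.\]
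We also have $d^a\leq Ce^{\zeta\log^2d}\leq C\lambda^{\zeta(1+\zeta)}$. So these values of $d$ contribute at most
\[C\lambda^{r+\eta}\sum_{i+j=r}\sum_d\frac{|v_{d+i}|}{A_{d+i}}\frac{|v_{d+j}|}{A_{d+j}}\leq C\lambda^{r+\eta}F,\]
by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The supports of the integrals}
\begin{lem}\label{supp}
There is $t_0\in(0,1]$, depending only on $s$, such that $\Phi(u\delta_t)\geq3$ for $t\leq t_0$. Suppose moreover that $\eps=\|v(u)\|_l>0$. If $t\geq t_0$ and $F(un\delta_t)\leq2$, then
\begin{equation}\label{bounds}
1+|n|\leq C\eps^{-\eta}\qquad\text{and}\qquad t\leq t_1:=C\eps^{-2}.
\end{equation}
\end{lem}
\begin{proof}
Let $R$ be such that the ball $|n|\leq R$ has measure $3$. For $t\leq1$ the sequence $t^{-1}v(u\delta_t)$ lies in $\B_s$. By Lemma \ref{growth}, $F(u\delta_tn)\leq Ct^2$ on this ball. This gives the first statement.

If $t\geq t_0$ and $F(un\delta_t)\leq2$, then $|v_d(un)|\leq2A_dt^{-d}$. Hence $\|v(un)\|_k\leq C/t$ for each $k$. By Proposition \ref{key}, $(1+|n|)^N\eps\leq C$ for each $N$, which is the first bound. Finally, since $v(u)=n\,v(un)$,
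\[\eps\leq C(1+|n|)^l\|v(un)\|_l\leq C\eps^{-1}t^{-1}.\qedhere\]
\end{proof}

On a compact subset of $P^\times$ we can use a single $s$, a single $l$ and a positive lower bound for $\eps$. Taking $t=1$ in (\ref{bounds}), we see that $\Phi$ is locally an integral over a fixed compact subset of $G_+$. So $\Phi$ is finite and smooth on $P^\times$. Next, $\chi(\Phi(u\delta_t))$ is equal to $0$ for $t\leq t_0$ and to $1$ for $t>t_1$. So $\mu$ is smooth on $P^\times$, and
\begin{equation}\label{mu}
C^{-1}\eps^2\leq\mu(u)\leq t_0^{-1}.
\end{equation}

\subsection{The derivatives of the scale}
The directions tangent to the orbits of $G_+$ would spoil the estimates. We remove them by an integration by parts.

\begin{lem}\label{parts}
On $P^\times$, the function $L_I\Phi$ is a universal finite sum of terms
\begin{equation}\label{term}
u\mapsto\int_{G_+}q(n)\,\big(L_{I'}L_\euler^a\chi(F)\big)(un)\,dn,
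\end{equation}
where $|I'|\leq|I|$ and $q$ is a homogeneous polynomial of degree $|I|-|I'|$.
\end{lem}
\begin{proof}
We use induction on the length of $I$. Let $f=L_{I'}L_\euler^a\chi(F)$ and $X\in\g_{-i}$. By (\ref{right}), applying $L_X$ to (\ref{term}) replaces $f$ by $L_{\Ad(n^{-1})X}f$. Now $\Ad(n^{-1})X$ is a sum of terms $q'(n)Y$, where $Y\in\g_j$ is a basis vector and $q'$ is homogeneous of degree $i+j$. We check that each of them raises $\deg q+|I'|$ by $i$.

If $j<0$, the weight of the word increases by $-j$, and the degree of the polynomial by $i+j$.

If $j=0$, we move $L_Y$ to the right by (\ref{comm}). This produces words of the same weight, and $L_Y\chi(F)$ is a multiple of $L_\euler\chi(F)$ because $F$ is $K_0$-invariant.

If $j>0$, then $(L_Yf)(un)$ is the derivative of $n\mapsto f(un)$ along the left-invariant field $Y$ of $G_+$. This function has compact support. Integrating by parts replaces $qq'$ by $-Y(qq')$, which has degree $\deg q+i$.
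\end{proof}

\begin{thm}\label{scale}
The function $\mu$ is smooth and positive on $P^\times$. For all $s$, $l$, $\eta$ and every non-empty word $I$, there is a constant $C$ such that
\[|L_I\log\mu(u)|\leq C\|v(u)\|_l^{-\eta}\]
whenever $v(u)\in\B_s$ and $\|v(u)\|_l>0$.
\end{thm}
\begin{proof}
Only the estimate remains to be proved. Let $\eps=\|v(u)\|_l$, which is bounded by a constant. Put $\Phi_t=\Phi\circ R_{\delta_t}$. We first show that
\begin{equation}\label{dPhi}
|L_I\Phi_t(u)|\leq C\eps^{-\eta}\qquad\text{if }t\geq t_0\text{ and }\Phi_t(u)\leq2.
\end{equation}
By (\ref{right}) and Lemma \ref{parts}, $L_I\Phi_t(u)=t^{-|I|}(L_I\Phi)(u\delta_t)$ is a sum of terms
\[\int_{G_+}t^{-|I|}q(n')\,\big(L_{I'}L_\euler^a\chi(F)\big)(u\delta_tn')\,dn'.\]
Write $u\delta_tn'=un\delta_t$, so that $|n'|=t|n|$. The integrand vanishes unless $F\leq2$ at this point, and then (\ref{bounds}) holds. We have $|q(n')|\leq C(t|n|)^{|I|-|I'|}$. As $t\geq t_0$, we also have $\lambda\leq Ct(1+|n|)$. The chain rule, Lemma \ref{dF} and (\ref{chi}) therefore give
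\[|L_{I'}L_\euler^a\chi(F)|\leq C\big(t(1+|n|)\big)^{|I'|+\eta}\chi(F)^{1-\eta}.\]
The integer powers of $t$ cancel, and the integrand is at most
\[Ct^\eta(1+|n|)^{|I|+\eta}\chi(F)^{1-\eta}\leq C\eps^{-3\eta}\chi(F)^{1-\eta}.\]
Its support lies in the ball $|n'|\leq C\eps^{-3}$. By H\"older's inequality, the integral is at most $C\eps^{-3\eta}\Phi_t(u)^{1-\eta}\eps^{-3\varrho\eta}$. Since $\eta$ is arbitrary, this proves (\ref{dPhi}).

Now $L_I(\chi(\Phi_t))$ vanishes at $u$ unless $t\geq t_0$ and $\Phi_t(u)\leq2$. By the chain rule, (\ref{chi}) and (\ref{dPhi}), it is at most $C\eps^{-\eta}\chi(\Phi_t(u))^{1-\eta}$. We integrate against $dt/t^2$, which is a finite measure on $[t_0,\infty)$. H\"older's inequality and (\ref{mu}) give
\[|L_I\mu(u)|\leq C\eps^{-\eta}\mu(u)^{1-\eta}\leq C\eps^{-3\eta}\mu(u).\]
Finally, $L_I\log\mu$ is a polynomial in the quotients $L_{I'}\mu/\mu$, and $\eta$ is arbitrary.
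\end{proof}

In the conformal case, $\mu$ is a density of conformal weight $-1$. Thus $\hat g=\mu^2g$ is a canonical metric in the conformal class, defined away from the flat points.

\subsection{The associated Weyl structure}
Define $\Xi:P^\times\to\g$ by
\[B(\Xi(u),Y)=-B(\euler,\euler)\,L_Y\log\mu(u)\qquad(Y\in\g).\]
The function $\log\mu$ is annihilated by $\mathfrak k_0\oplus\g_+$, and $L_\euler\log\mu=-1$. So $\Xi(u)\in\euler+\g_+$. By (\ref{right}), $\Xi(uh)=\Ad(h^{-1})\Xi(u)$ for $h\in H$. By (\ref{adE}), there is a unique $\nu(u)\in G_+$ such that $\Ad(\nu(u))\euler=\Xi(u)$, and its coordinates are linear in the numbers $L_X\log\mu(u)$, $X\in\g_-$.

We put $\hat u=u\nu(u)$. This is the only point of $uG_+$ at which $\Xi=\euler$. Therefore
\begin{equation}\label{hat}
\widehat{un}=\hat u,\qquad\widehat{uh}=\hat uh\qquad(n\in G_+,\ h\in G_0).
\end{equation}

\section{The operator $D_\omega$ and its defect of equivariance}
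Let $V_0,\dots,V_p$ be finite-dimensional representations of $G_0$. Let $D$ be a $G$-invariant $p$-linear differential operator on $G/H$, from sections of the bundles of types $V_1,\dots,V_p$ to sections of type $V_0$. Let $r$ bound its order in each argument.

On any geometry, we denote by $j_\omega f_i$ the family of the derivatives $L_{X_1}\cdots L_{X_j}f_i$, $j\leq r$, symmetrized in $X_1,\dots,X_j\in\g_-$. For $f=(f_1,\dots,f_p)$ we write
\[j_\omega f=j_\omega f_1\otimes\dots\otimes j_\omega f_p.\]
This function is $G_0$-equivariant, by (\ref{right}).

On the model $G\to G/H$, the value of $j_\omega f_i$ at the identity lists the derivatives of $X\mapsto f_i(\exp X)$ at $0\in\g_-$. It can be prescribed arbitrarily, and it determines the $r$-jet of the section. By $G$-invariance, there is thus a unique linear map $\Theta$ such that $Df=\Theta(j_\omega f)$ on $G$. This map is $G_0$-equivariant.

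\begin{defi}
On any geometry, we set $D_\omega f=\Theta(j_\omega f)$.
\end{defi}
The function $D_\omega f$ is $G_0$-equivariant. It need not be $G_+$-invariant, but the defect always contains a factor of curvature.

\begin{prop}\label{defect}
There is a polynomial $b(n,w)$ in $n\in G_+$ and in finitely many components of $w$, whose values are linear maps, such that $b(n,0)=0$ and, on every geometry,
\[D_\omega f(un)=D_\omega f(u)+b(n,v(u))\big(j_\omega f(u)\big).\]
\end{prop}
\begin{proof}
Since $f_i$ is $G_+$-invariant, (\ref{right}) gives
\[L_{X_1}\cdots L_{X_j}f_i(un)=L_{\Ad(n)X_1}\cdots L_{\Ad(n)X_j}f_i(u).\]
We claim that, for basis vectors $Y_1,\dots,Y_j$ of $\g$ and $j\leq r$, the function $L_{Y_1}\cdots L_{Y_j}f_i$ is linear in $j_\omega f_i$, with coefficients that are universal polynomials in $v$. We use induction on $j$. By (\ref{comm}) and Lemma \ref{pi}, a permutation of the letters changes the expression only by shorter ones, with coefficients affine in $v$. If some letter $Y$ is in $\h$, we move it to the right and use $L_Yf_i=-Y\cdot f_i$. Otherwise we symmetrize. This proves the claim, and hence the formula with some universal polynomial $b$.

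On the model, $v=0$ and $D_\omega f=Df$ is $G_+$-invariant. As the values of $j_\omega f$ at a point span the whole space, $b(n,0)=0$.
\end{proof}

\section{Construction of the quantization}
\subsection{Curved analogues on geometries of Gevrey type}
\begin{defi}
On a geometry of Gevrey type, we set $\hat Df(u)=D_\omega f(\hat u)$ if $u\in P^\times$, and $\hat Df(u)=D_\omega f(u)$ if $u$ is flat.
\end{defi}

\begin{thm}\label{main}
Let $D$ be any $G$-invariant multilinear differential operator as above.
\begin{enumerate}
\item On every geometry of Gevrey type, $\hat D$ is a multilinear differential operator with smooth coefficients between the corresponding bundles. It commutes with all local isomorphisms of such geometries.
\item The map $D\mapsto\hat D$ is linear, and $\hat D=D$ on the model. At each point, $\hat D$ is given by the same map $\Theta$ as $D$; in particular, it has the same principal part.
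\item Let $\omega_i\to\omega$ in $C^\infty$ on a fixed bundle. Suppose that, on each compact set, the curvature jets of all the $\omega_i$ lie in a common $\B_s$. Then the coefficients of the operators $\hat D$ converge in $C^\infty$.
\end{enumerate}
In the conformal case, $\hat D$ is thus a natural and conformally invariant operator on all Gevrey conformal manifolds.
\end{thm}
\begin{proof}
The function $\hat Df$ is $H$-equivariant. This follows from (\ref{hat}) on $P^\times$, and from Proposition \ref{defect} on the flat fibres. Every step of the construction uses only $\omega$ near one fibre, so it commutes with local isomorphisms. Statement (2) is clear from the definition.

We prove smoothness. By Proposition \ref{defect},
\[\hat Df=D_\omega f+\beta(j_\omega f),\qquad\beta(u)=\begin{cases}b(\nu(u),v(u))&\text{if }u\in P^\times,\\0&\text{if $u$ is flat.}\end{cases}\]
Let $\mathcal L$ be a product of fields $L_Y$, $Y\in\g$. On $P^\times$, the function $\mathcal L\beta$ is a sum of products of factors of two kinds. Those of the first kind are derivatives of $\log\mu$ of positive order. Moving the letters of $\h$ to the right, we write them as combinations of constants and of functions $L_I\log\mu$, with $I$ non-empty. Those of the second kind are derivatives of the $v_d$. By Lemma \ref{pi}, they are $O(\|v\|_l)$ for some $l$ that depends on $\mathcal L$. Since $b(n,0)=0$, each product contains a factor of the second kind. Theorem \ref{scale}, with $\eta$ small enough, then gives
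\begin{equation}\label{half}
|\mathcal L\beta(u)|\leq C\|v(u)\|_l^{1/2}\qquad(u\in P^\times,\ v(u)\in\B_s).
\end{equation}
This also holds when $\|v(u)\|_l=0$, because every product then vanishes.

Let $u_0$ be flat. The functions $v_d$ vanish to infinite order at $u_0$. By (\ref{half}), in local coordinates every partial derivative of $\beta|_{P^\times}$ is $O(|u-u_0|^2)$. Its extension by zero is therefore differentiable at $u_0$, with zero differential. By induction on the order, $\beta$ is smooth on $P$, and all its derivatives vanish at the flat points. This proves (1).

For (3), the constant in (\ref{half}) is independent of $i$. So all derivatives of the functions $\beta_i$ are locally uniformly bounded. By the Arzel\`a--Ascoli theorem, it is enough to prove that $\beta_i(u)\to\beta(u)$ at each point. If $u$ is flat for $\omega$, this follows from (\ref{half}). Otherwise, for some $l$, the curvature jets at $u$ have $\|\cdot\|_l$ bounded below for large $i$. By Lemma \ref{supp}, the integrals that give $\mu_i(u)$ and $L_X\mu_i(u)$ then reduce to fixed compact sets. On these sets $F_i$ converges to $F$ with all derivatives, since the series converge uniformly in $i$. Hence $\nu_i(u)\to\nu(u)$ and $\beta_i(u)\to\beta(u)$.

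The last assertion follows from Proposition \ref{gevtype}.
\end{proof}
By the proof of Proposition \ref{gevtype}, statement (3) applies to metrics that converge in $C^\infty$ and satisfy (\ref{gev}) with common constants. In particular, $\hat D$ tends to the flat operator when such metrics tend to a conformally flat one.

\subsection{Arbitrary smooth geometries}
Without a growth condition, the series $F$ may diverge. We then truncate it, and we average $D_\omega f$ instead of choosing a point in each orbit of $G_+$.

\begin{thm}\label{smooth}
Let $D$ be as above, and let $l$ be large enough. On every geometry there is a multilinear differential operator $\tilde D=D_\omega+\tilde\beta(v_1,\dots,v_k)\,j_\omega$ between the corresponding bundles, where $k$ and $\tilde\beta$ are universal. The function $\tilde\beta$ is continuous. It is smooth where $\|v\|_l>0$ and zero where $\|v\|_l=0$. The operator $\tilde D$ commutes with local isomorphisms, equals $D$ on the model, and has the same principal part as $D$.
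\end{thm}
\begin{proof}
Take $l$ such that $b(n,w)$ depends only on $w_1,\dots,w_l$, and let $N\geq l$ bound its degree in $n$. Put $k=3(l+2N)$. Define $\Phi$ as before, but with $F=\sum_{d\leq k}|v_d|^2$. The proof of Lemma \ref{supp} applies to the points with $\|v(u)\|_k\leq s$, for the single exponent $\eta=1/(2N)$.

If $\eps=\|v(u)\|_l>0$, we define a probability measure $\vartheta_u$ on $G_+$ by
\[\int\varphi\,d\vartheta_u=\frac1{c(u)}\int_0^\infty\!\!\int_{G_+}\varphi(\delta_tn'\delta_t^{-1})\,\chi(\Phi(u\delta_t))\,\chi(F(u\delta_tn'))\,dn'\,\frac{dt}t.\]
The integrand has compact support. The normalizing factor is $c(u)=\int\chi(\Phi(u\delta_t))\Phi(u\delta_t)\,dt/t$. It is positive, because $\Phi(u\delta_t)$ passes continuously from values at least $3$ to $0$.

The image of $\vartheta_u$ under $n\mapsto un$ depends only on the orbit $uG_+$, and these measures are permuted by $G_0$. This follows from the invariance of $dn'$ and of $dt/t$. Hence
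\[\tilde Df(u)=\int D_\omega f(un)\,d\vartheta_u(n)\]
is $H$-equivariant. On the fibres where $\eps=0$ we put $\tilde Df=D_\omega f$, which is $H$-equivariant there by Proposition \ref{defect}.

For $\eps>0$ we have $\tilde\beta=\int b(n,v(u))\,d\vartheta_u(n)$, and this is a smooth function of $v_1(u),\dots,v_k(u)$. On the support of $\vartheta_u$ we have $(1+|n|)^N\leq C\eps^{-1/2}$, so $|\tilde\beta|\leq C\eps^{1/2}$. Thus the extension of $\tilde\beta$ by zero is continuous. The principal part is that of $D$, since $\tilde D$ is at each point an average of operators with this principal part.
\end{proof}

\subsection{Powers of the Laplacian and quantizations}
We return to conformal geometry, and write $E[w]$ for the densities of conformal weight $w$. For every $k\geq1$, the Euclidean operator $\Delta^k$ extends to a M\"obius-invariant operator $E[k-m/2]\to E[-k-m/2]$ on the sphere \cite{GJMS,GH}.

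\begin{cor}\label{lap}
For all $m\geq3$ and $k\geq1$, there is a natural and conformally invariant operator $E[k-m/2]\to E[-k-m/2]$ on Gevrey conformal manifolds, with smooth coefficients and principal part $\Delta^k$. It is formally self-adjoint, it equals $\Delta^k$ in any flat metric of the class, and it depends continuously on the metric in the sense of Theorem \ref{main}.
\end{cor}
\begin{proof}
Let $D$ be the operator on the sphere. The product of the two bundles is $E[-m]$, whose sections can be integrated without a metric. So the formal adjoint $\hat D^*$ is natural and conformally invariant, and we take $\frac12(\hat D+\hat D^*)$.
\end{proof}
Theorem \ref{main} applies in the same way to all the longest operators left aside in \cite{ES}. We can now answer the question with which we started.

\begin{thm}\label{quant}
Let $V_1$ and $V_2$ be finite-dimensional representations of $CO(m)$. The following statements are equivalent.
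\begin{enumerate}
\item There is a natural and conformally invariant quantization, for operators from $V_1(M)$ to $V_2(M)$, on all Gevrey conformal manifolds.
\item The sphere $S^m$ has a M\"obius-equivariant quantization for these bundles, given in each degree by a bidifferential operator.
\end{enumerate}
When they hold, the quantization in \emph{(1)} can be chosen to extend any given quantization in \emph{(2)} and to depend continuously on the metric. There is then also a natural and conformally invariant quantization with continuous coefficients on all smooth conformal manifolds.

On Gevrey conformal manifolds without flat points, a natural and conformally invariant quantization exists for every pair $(V_1,V_2)$. This class contains all connected real-analytic conformal manifolds that are not locally conformally flat.
\end{thm}
\begin{proof}
Assume (1). On the sphere, the quantization is equivariant. In each degree, $T\mapsto Q(T)$ is a local linear map between sections of bundles of finite rank. By Peetre's theorem it is a differential operator, and (2) follows.

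Assume (2), and let $D_k(T,f)=Q(T)f$ for symbols $T$ of degree $k$. The corresponding map $\Theta$ involves no derivative of $f$ of order greater than $k$. Its part of order $k$ in $f$ is the contraction with $T$. So $f\mapsto\hat D_k(T,f)$ has order at most $k$ and principal symbol $T$. By Theorem \ref{main}, the operators $\hat D_k$ form the required quantization. The operators $\tilde D_k$ of Theorem \ref{smooth} give the one with continuous coefficients.

If there is no flat point, the canonical metric $\hat g=\mu^2g$ is defined everywhere. We then contract $T$ with the $k$-th covariant derivative of $f$ for the Levi-Civita connection of $\hat g$. Finally, an analytic curvature that vanishes to infinite order at one point of a connected manifold vanishes identically.
\end{proof}
For densities, the weights for which (2) holds are listed in \cite{Mi}. The quantizations found there are equivariant under the Lie algebra, and averaging over the two components of $G$ makes them equivariant under $G$. The same list therefore solves the curved problem for Gevrey metrics.

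\subsection{Final remarks}
There is no conflict with \cite{Gr,GH}. Those theorems show that, for $m$ even and $k>m/2$, the operator of Corollary \ref{lap} cannot be polynomial in the curvature. Our construction uses the infinite jet of the metric, and it makes no claim of differentiability with respect to the metric at a flat one. It depends on the choice of $\chi$ and of the sequence $A_d$, and it need not reproduce a polynomial curved analogue when one exists.

Two restrictions should be kept in mind. First, smoothness of the coefficients at all points is proved only under the Gevrey condition; for general smooth metrics we prove continuity. Second, we do not treat indefinite signature. The compactness of $K_0$ is used to define $F$, and Lemma \ref{sl2} fails for null vectors. We do not know whether Theorem \ref{main} holds for Lorentzian metrics.

\end{document}
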